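\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cq}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\Pii}{\mathbf{\Pi}^1_2}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Games without creatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A single construction attaches an integer game to every $\gs$-ideal that satisfies the dichotomy of Shelah and
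Zapletal. It follows that in ZF+DC+AD every set of reals is Borel modulo every c.c.c.\ $\gs$-ideal generated by
Borel sets.
\end{abstract}

\section{Introduction}

Shelah and Zapletal \cite{shz} tied definable proper forcing to determinacy through the following notion.
An \emph{integer game} over a Polish space $X$ is a triple $G=\langle C,D,f\rangle$, where $C,D\subset\gw^\gw$ and
$f:C\to X$. For $A\subset X$, let $G(A)$ be the game on integers in which the first player, Adam, wins exactly the runs
in $D\cup f^{-1}A$. His opponent is Eve. We call $G$ a \emph{game for} a $\gs$-ideal $I$ if for every set $A\subset X$,

\begin{enumerate}
\item Eve has a winning strategy in $G(A)$ if and only if $A\in I$;
\item Adam has a winning strategy in $G(A)$ if and only if $A$ has a Borel $I$-positive subset.
\end{enumerate}

\noindent The game is then \emph{attached} to every forcing equivalent to $P_I$, the poset of Borel $I$-positive sets
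under inclusion. The definition in \cite{shz} asks for $C,D,f$ to be Borel. We call such games Borel, and we allow more
complex ones as well.

\begin{example}
The classical games for the perfect set property, the Baire property and Lebesgue measurability are attached to
Sacks, Cohen and random forcing.
\end{example}

\begin{example}
In \cite{shz}, games are extracted from the norms of two families of tree creature forcings. Games for stable capacities,
pavement submeasures, Hausdorff measures and porosity appear in \cite{z:book}, and games for ideals generated by closed
sets in \cite{sabok}.
\end{example}

Each of these games is built from the combinatorics of its own ideal. This leaves the basic question open: which
forcings have a game? Two necessary conditions are recorded in \cite{shz}. Say that a set \emph{satisfies the dichotomy}
for $I$ if it belongs to $I$ or has a Borel $I$-positive subset. First, if $I$ has a Borel game and there are large
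cardinals, then $I$ is generated by coanalytic sets and all universally Baire sets satisfy the dichotomy
\cite[Lemma 4.1]{shz}. Second, the dichotomy implies that every strictly smaller intermediate extension of the
$P_I$-extension is c.c.c.\ \cite{z:closed}. This is how Mathias forcing is ruled out.

We show that the first condition is sufficient for the existence of a game and the second is not. The results are as
follows.

\begin{description}
\item[The converse.] If $I$ is generated by coanalytic sets and the $\Sig$ and $\Pii$ sets satisfy the dichotomy,
then $I$ has a game (Theorem~\ref{t:converse}). Nothing else is assumed about $I$; it need not even be definable.
So under AD the dichotomy for these sets implies the dichotomy for all sets. Theorem~\ref{t:gamma}
characterizes the definable ideals that have a definable game.
\item[C.c.c.\ ideals.] Under AD, every set is Borel modulo every c.c.c.\ $\gs$-ideal generated by Borel sets
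(Theorem~\ref{t:ccc}). If AD holds in $L(\R)$, all such ideals in $L(\R)$ have games.
\item[Capacities.] Under analytic determinacy, the forcing given by any outer regular subadditive capacity has a Borel game
attached (Theorem~\ref{t:compact}).
\item[Intermediate extensions.] There is a proper idealized forcing that yields a minimal extension and, under
projective determinacy, has no projective game attached (Theorem~\ref{t:minimal}).
\end{description}

The second result contains the theorems that AD implies the Baire property and Lebesgue measurability \cite{ms}.
Earlier theorems of comparable generality use more than AD. Ikegami \cite{ikegami} proved from $\mathrm{AD}_\R$ that all
sets are $I$-regular whenever $P_I$ is proper, and obtained the same from $\mathrm{AD}^+$ for suitably definable ideals.
Schilhan \cite{schilhan} proved dichotomies for a wide class of proper ideals under $\mathrm{AD}^+$ and in the Solovay
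model. We know of no earlier proof from AD alone, even for all Suslin c.c.c.\ ideals.

The method has two limits. The games of Theorem~\ref{t:converse} are usually not Borel, and in general they cannot be
(Example~\ref{e:filter}). Also, we do not settle whether AD implies the Ramsey property.

The game is described in Section 2 and applied to dichotomies in Section 3. Sections 4 and 5 treat c.c.c.\ ideals and
capacities, and Section 6 contains the counterexample.

We work in ZF+DC, except in Section 6, where we work in ZFC. Further axioms are shown in parentheses.
A $\gs$-ideal is \emph{generated} by sets of some kind if each of its members is contained in a member of that kind.
A set $A$ is \emph{$I$-regular} if every Borel $I$-positive set has a Borel $I$-positive subset that is contained in $A$ or
disjoint from $A$. Pointclasses are boldface. Standard facts can be found in \cite{jech, kechris}, and the basic
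theory of the posets $P_I$ in \cite[Chapter 2]{z:book}.

\section{The game}

In the games mentioned above, the two players build a point step by step. In ours, Adam describes a set that he claims is
large, Eve describes a set that she claims is small, and a point is picked only after the play is over.

\begin{definition}
\label{d:game}
A \emph{scheme} consists of sets $P_b,N_c\subset X$ for $b,c\in\gw^\gw$, a set $L\subset\gw^\gw$, and a function $f$ defined on
$$C=\{\langle b,c\rangle:P_b\not\subset N_c\}$$
such that $f(b,c)\in P_b\setminus N_c$. In the \emph{game of the scheme}, Adam and Eve alternately play the digits of $b$
and $c$, and
$$D=\{\langle b,c\rangle\notin C:b\in L\}.$$
A real $c$ is \emph{safe} if there is no $b\in L$ with $P_b\subset N_c$.
\end{definition}

Thus if $P_b\not\subset N_c$, Adam wins $G(A)$ just when $f(b,c)\in A$. If $P_b\subset N_c$, he wins just when $b\in L$.
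For a strategy $\gs$ of either player in any integer game, let $\Out(\gs)$ be the $f$-image of the set of runs in $C$ that
follow $\gs$.

\begin{lemma}
\label{l:key}
Let $G$ be the game of a scheme and let $A\subset X$.
\begin{enumerate}
\item If $P_b\subset A$ for some $b\in L$, then Adam has a winning strategy in $G(A)$. If $A\subset N_c$ for some safe $c$,
then Eve has one.
\item If $\gs$ is a winning strategy for Adam, then $\Out(\gs)\subset A$, and $\Out(\gs)\not\subset N_c$ for every safe $c$.
\item If $\tau$ is a winning strategy for Eve, then $\Out(\tau)\cap A=\emptyset$, and $\Out(\tau)$ meets $P_b$ for every
$b\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, Adam plays the given $b$ and ignores Eve's moves. If the run is in $C$, its outcome lies in
$P_b\subset A$. Otherwise the run is in $D$. Similarly Eve plays the given $c$. If the run is in $C$, its outcome lies
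outside $N_c\supset A$. Otherwise $b\notin L$ because $c$ is safe, and the run is not in $D$.

For the second item, $\Out(\gs)\subset A$ because $C$ and $D$ are disjoint. Let Eve play a safe $c$ against $\gs$, and
let $b$ be the answer. The run is not in $D$ and Adam wins it, so it is in $C$. Then $f(b,c)\in\Out(\gs)\setminus N_c$.

For the third item, clearly $\Out(\tau)$ misses $A$. Let Adam play $b\in L$ against $\tau$, and let $c$ be the answer.
Eve wins the run, so it is not in $D$. As $b\in L$, it is in $C$. Then $f(b,c)\in\Out(\tau)\cap P_b$.
\end{proof}

The rules consult $L$ only when a run has no outcome. Therefore the complexity of the sets $\Out(\gs)$ depends on $f$
alone, however complicated $L$ may be. Most of what follows rests on this.

\section{The dichotomies}

Fix a universal analytic set with sections $P_b\subset X$ for $b\in\gw^\gw$. For a $\gs$-ideal $I$ put
$$L_I=\{b:P_b\text{ is Borel and }P_b\notin I\}.$$

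\begin{theorem}
\label{t:converse}
Let $I$ be a $\gs$-ideal generated by coanalytic sets, and suppose that all $\Sig$ sets satisfy the dichotomy for $I$.
There is an integer game $G$, with $C$ analytic and the graph of $f$ in $\Sig$, such that for every $A\subset X$:
\begin{enumerate}
\item Adam has a winning strategy in $G(A)$ if and only if $A$ has a Borel $I$-positive subset;
\item if $A\in I$, then Eve has a winning strategy in $G(A)$.
\end{enumerate}
If the $\Pii$ sets satisfy the dichotomy too, then $G$ is a game for $I$.
\end{theorem}

\begin{proof}
Let $N_c$, for $c\in\gw^\gw$, be the sections of a universal coanalytic set, and let $L=L_I$. The relation
$x\in P_b\setminus N_c$ is analytic. By the Novikov--Kondo theorem it is uniformized by a function $f$ with a $\Sig$ graph.
Let $G$ be the game of this scheme. For every strategy $\gs$ of either player, $\Out(\gs)$ is a $\Sig$ set. Note that $c$ is
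safe whenever $N_c\in I$.

Lemma~\ref{l:key}(1) gives item (2) and the right-to-left implication of item (1). Suppose that $\gs$ is a winning strategy
for Adam in $G(A)$. By Lemma~\ref{l:key}(2), the set $\Out(\gs)\subset A$ is not contained in any coanalytic member of $I$,
so it is not in $I$. Being $\Sig$, it has a Borel $I$-positive subset.

Finally, suppose that $\tau$ is a winning strategy for Eve in $G(A)$. By Lemma~\ref{l:key}(3), the $\Pii$ set
$X\setminus\Out(\tau)$ contains $A$ and has no Borel $I$-positive subset. If it satisfies the dichotomy, then it belongs to
$I$, and so does $A$.
\end{proof}

\begin{corollary}
\label{c:ad}
(AD) For a $\gs$-ideal $I$ generated by coanalytic sets, the following are equivalent:
\begin{enumerate}
\item $I$ has an integer game;
\item all subsets of $X$ satisfy the dichotomy for $I$;
\item all $\Sig$ sets and all $\Pii$ sets satisfy the dichotomy for $I$.
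\end{enumerate}
If only the $\Sig$ sets are assumed to satisfy the dichotomy, then every set is still $I$-regular. This is the case
when $I$ contains the union of every $\gw_1$-sequence of its Borel members.
\end{corollary}

\begin{proof}
Determinacy shows that (1) implies (2), and Theorem~\ref{t:converse} shows that (3) implies (1).

For regularity, let $A$ be any set and let $B$ be a Borel $I$-positive set. Consider the game $G(A\cap B)$ of
Theorem~\ref{t:converse}. If Adam has a winning strategy, then $A\cap B$ has a Borel $I$-positive subset. Otherwise Eve has a
winning strategy $\tau$, and the $\Sig$ set $Y=B\cap\Out(\tau)$ is disjoint from $A$. Suppose that $Y$ were contained in a
coanalytic set $N\in I$. The analytic set $B\setminus N$ would be $I$-positive, and so it would have a Borel $I$-positive
subset. That subset would miss $\Out(\tau)$, contrary to Lemma~\ref{l:key}(3). Hence $Y\notin I$, and $Y$ has a Borel
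$I$-positive subset.

The last sentence holds because every $\Sig$ set is the union of an $\gw_1$-sequence of Borel sets.
\end{proof}

Suppose that the coanalytic members of $I$ form a set in $L(\R)$. Then item (3) is absolute between $V$ and $L(\R)$, and
under AD the model $L(\R)$ satisfies $\mathrm{AD}^+$. So any dichotomy of this form that has been proved from
$\mathrm{AD}^+$ already follows from AD.

For ideals that need more complicated generators, the same argument yields a characterization.

\begin{definition}
A class $\Gamma$ of subsets of Polish spaces is \emph{adequate} if
\begin{enumerate}
\item it contains the Borel sets and is closed under finite unions, complements, Borel preimages and projections;
\item every relation in $\Gamma$ is uniformized by a function with graph in $\Gamma$;
\item every game on integers with payoff in $\Gamma$ is determined.
\end{enumerate}
A game $\langle C,D,f\rangle$ is \emph{in $\Gamma$} if $C$, $D$ and the graph of $f$ are.
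\end{definition}

The projective sets are adequate under projective determinacy. The universally Baire sets are adequate in ZFC if there is
a proper class of Woodin cardinals.

\begin{theorem}
\label{t:gamma}
Let $\Gamma$ be adequate, and let $I$ be a $\gs$-ideal generated by sets in $\Gamma$ with $L_I\in\Gamma$. The following are
equivalent:
\begin{enumerate}
\item $I$ has a game in $\Gamma$;
\item there is a set $N\subset\gw^\gw\times X$ in $\Gamma$ such that every subset of $X$ in $\Gamma$ either has a Borel
$I$-positive subset or is contained in a section $N_c\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). List Eve's strategies in a Borel way as $\tau_c$, for $c\in\gw^\gw$, and put $N_c=X\setminus\Out(\tau_c)$.
If $A\in\Gamma$ has no Borel $I$-positive subset, then by determinacy some $\tau_c$ wins $G(A)$. Then $A\subset N_c$.
The strategy $\tau_c$ also wins $G(N_c)$, so $N_c\in I$.

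Assume (2). Form a scheme from the sets $P_b$, the sections $N_c$, the set $L_I$ and a uniformizing function $f$ in $\Gamma$.
Its game is in $\Gamma$, and so are all sets $\Out(\gs)$. Every member of $I$ is contained in a member of $I\cap\Gamma$, and
hence in a section $N_c\in I$. Such a $c$ is safe. So Lemma~\ref{l:key}(1) supplies the required strategies. If $\gs$ wins
$G(A)$ for Adam, then $\Out(\gs)\subset A$ lies in no section belonging to $I$, so by (2) it has a Borel $I$-positive subset.
If $\tau$ wins $G(A)$ for Eve, then $X\setminus\Out(\tau)\supset A$ has no Borel $I$-positive subset, so by (2) it is in $I$.
\end{proof}

We will also need a test for the absence of a game. It is a form of the selection property of \cite{ksz}.

\begin{lemma}
\label{l:select}
Suppose that $\Gamma$ is adequate and $I$ has a game in $\Gamma$. Let $K\subset 2^\gw\times X$ be a Borel set with
$I$-positive sections. Then there is a function $F$ such that $F(r)\in K_r$ for all $r\in2^\gw$ and the range of $F$ has a Borel
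$I$-positive subset.
\end{lemma}

\begin{proof}
List Eve's strategies in a Borel way as $\tau_r$, for $r\in2^\gw$. Choose $F$ in $\Gamma$ so that $F(r)\in K_r$ always, and
$F(r)\in\Out(\tau_r)$ whenever $\Out(\tau_r)$ meets $K_r$. By determinacy it is enough to show that no $\tau_r$ wins
$G(\rng F)$. Suppose that $\tau_r$ does. Play it against a winning strategy for Adam in $G(K_r)$. The run is not in $D$, so it
has an outcome in $K_r$. Hence $F(r)\in\Out(\tau_r)\cap\rng F$, a contradiction.
\end{proof}

\section{The c.c.c.\ forcings}

In this section $X=2^\gw$ and $I$ is a $\gs$-ideal generated by Borel sets. The results transfer to other Polish spaces by
Borel isomorphisms.

\begin{definition}
A set is \emph{$I$-measurable} if its symmetric difference with some Borel set is in $I$. The ideal $I$ is
\emph{c.c.c.} if there is no $\gw_1$-sequence of pairwise disjoint Borel $I$-positive sets.
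\end{definition}

An $I$-measurable set lies between two Borel sets whose difference is in $I$, and so it satisfies the dichotomy. The next
proof uses the fact that Theorem~\ref{t:converse} makes no demand on the complexity of the ideal.

\begin{lemma}
\label{l:transfer}
(AD) If all $\Sig$ sets are $I$-measurable, then all sets are.
\end{lemma}

\begin{proof}
Let $A\subset X$. Let $J$ be the collection of all subsets of sets $B\cup N$, where $B\subset A$ is Borel and $N\in I$.
This is a $\gs$-ideal generated by Borel sets. It is enough to show that $A\in J$, for then $B\subset A\subset B\cup N$ for some
such $B$ and $N$. We may therefore assume that $X\notin J$.

The $\Sig$ and $\Pii$ sets are $I$-measurable. Hence they are $J$-measurable, and they satisfy the dichotomy for $J$. By
Corollary~\ref{c:ad}, so does $A$. All Borel subsets of $A$ are in $J$, and thus $A\in J$.
\end{proof}

It remains to deal with the $\Sig$ sets. We use Solovay's method \cite{solovay}, in which one shows that almost every real is
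generic over an inner model. Since $I$ is arbitrary, a suitable forcing in the inner model has to be found first.

\begin{lemma}
\label{l:sigma12}
(AD) If $I$ is c.c.c., then all $\Sig$ sets are $I$-measurable.
\end{lemma}

\begin{proof}
We use two standard consequences of AD: there is no $\gw_1$-sequence of distinct reals, and there is a normal measure
on $\gw_1$. ``Almost all'' refers to this measure.

Assume that $X\notin I$, and let $Y$ be a $\Sigma^1_2(a)$ set for a real $a$. In this proof, \emph{definable} means ordinal
definable from $I$ and $a$. The definable sets have a definable wellordering. In particular, a countable set has only countably
many definable subsets.

Define an increasing sequence $\langle\cB_\ga:\ga<\gw_1\rangle$ of countable algebras of definable Borel sets. Let $\cB_0$
consist of the clopen sets. Let $\cB_{\ga+1}$ be the algebra generated by the unions of the definable subfamilies of $\cB_\ga$.
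Take unions at limit stages. Order $Q_\ga=\cB_\ga\setminus I$ by inclusion. Two conditions of $Q_\ga$ are incompatible exactly
when their intersection is in $I$.

\begin{claim}
\label{c:stage}
There is $\ga<\gw_1$ such that $X\setminus\bigcup\cA\in I$ for every definable maximal antichain $\cA$ of $Q_\ga$.
\end{claim}

Suppose not. For each $\ga$ let $\cA_\ga$ be the least counterexample, and put
$$\cA=\{B:B\in\cA_\ga\text{ for almost all }\ga\}.$$
Any two members of $\cA$ lie in a common $\cA_\ga$, so their intersection is in $I$. The family $\cA$ is wellorderable.
If it were uncountable, we could enumerate $\gw_1$ of its members and remove from each one the union of the earlier ones.
This would contradict the c.c.c. So $\cA\subset\cB_\gb$ for some $\gb<\gw_1$.

We show that $\cA_\ga=\cA$ for almost all $\ga$. Otherwise, for almost every limit ordinal $\ga>\gb$ there is a least
$\gamma<\ga$ such that $\cA_\ga\cap\cB_\gamma\neq\cA\cap\cB_\gamma$. By normality, a single $\gamma$ works for almost all
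$\ga$. But $\cB_\gamma$ is countable, so countable completeness gives $\cA_\ga\cap\cB_\gamma=\cA\cap\cB_\gamma$ for almost all
$\ga$. This is a contradiction.

Pick $\ga>\gb$ with $\cA_\ga=\cA$. Then $\cA$ is a definable subfamily of $\cB_\gb$, so the set $X\setminus\bigcup\cA$ belongs to
$\cB_{\gb+1}\subset\cB_\ga$. It is not in $I$, by the choice of $\cA_\ga$. So it is a condition of $Q_\ga$ incompatible with
every member of $\cA_\ga$. This contradicts maximality and proves the claim.

Fix $\ga$ as in Claim~\ref{c:stage}. Let $H$ be the inner model of hereditarily definable sets. It satisfies ZFC and contains
$a$. Through the definable wellordering, identify $Q_\ga$ with a poset in $H$. The maximal antichains of this poset that lie in
$H$ are the definable ones. Let $E$ be the union of all members of $\cB_\ga\cap I$ and of all sets $X\setminus\bigcup\cA$,
where $\cA$ is a definable maximal antichain of $Q_\ga$. This is a countable union, so $E$ is a Borel set in $I$.

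For $x\notin E$, the family $g_x=\{B\in Q_\ga:x\in B\}$ is a filter, and it is generic over $H$. The clopen sets provide a name
$\dot x\in H$ whose value under each $g_x$ is $x$. Let $W$ be the union of those conditions that force, over $H$, that $\dot x$
satisfies the $\Sigma^1_2(a)$ definition of $Y$. The set $W$ is Borel because $Q_\ga$ is countable. By Shoenfield absoluteness
and the forcing theorem, for $x\notin E$ we have
$$x\in Y\iff H[g_x]\models x\in Y\iff x\in W.$$
Hence the symmetric difference of $Y$ and $W$ is contained in $E$.
\end{proof}

\begin{theorem}
\label{t:ccc}
(AD) Let $I$ be a c.c.c.\ $\gs$-ideal generated by Borel sets. Then $I$ has an integer game, and every set of reals is
$I$-measurable.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:sigma12}, the $\Sig$ and $\Pii$ sets are $I$-measurable. Apply Theorem~\ref{t:converse} and
Lemma~\ref{l:transfer}.
\end{proof}

\begin{corollary}
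(ZFC, and AD holds in $L(\R)$) Let $I$ be a c.c.c.\ $\gs$-ideal generated by Borel sets, and suppose that its Borel members form
a set in $L(\R)$. Then $I$ has an integer game, and every set of reals in $L(\R)$ is $I$-measurable.
\end{corollary}

\begin{proof}
Theorem~\ref{t:ccc} in $L(\R)$ gives the measurability. Then Theorem~\ref{t:converse} in $V$ gives the game.
\end{proof}

\begin{example}
Let $I$ be generated by the Borel sets that a given name for a real in a Suslin c.c.c.\ forcing is forced to avoid.
For every real $a$ coding the forcing and the name, membership of Borel sets in $I$ is absolute to $L[a]$, and $P_I$ is c.c.c.\
there; see \cite{js, bj}. So every real that avoids the members of $I$ coded in $L[a]$ is generic over $L[a]$. If each $L[a]$
has only countably many reals, the last paragraph of the proof of Lemma~\ref{l:sigma12} applies with $L[a]$ in place of $H$.
Thus $I$ has a game, and under AD all sets are $I$-measurable. This covers the Suslin c.c.c.\ creature forcings of \cite{rs},
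including those with gluing.
\end{example}

\begin{example}
\label{e:filter}
Let $F$ be any filter on $\gw$ that contains the cofinite sets. Give $[\gw]^\gw$ the topology determined by Mathias forcing
with side conditions in $F$. This is a Baire space with a $\gs$-centered base, so the ideal $I$ generated by its meager
Borel sets is c.c.c. Under AD, all sets therefore have the Baire property in this topology. The same goes for the
Hechler and the eventually different topologies.

A set $c$ is in $F$ exactly when $\{x:x\setminus c\text{ is infinite}\}\in I$. On the other hand, if an ideal has a Borel
game, then by Borel determinacy it is $\mathbf{\Delta}^1_2$ on Borel codes. So when $F$ is not $\mathbf{\Delta}^1_2$,
the game of Theorem~\ref{t:ccc} cannot be replaced by a Borel game for $I$.
\end{example}

\section{The capacity forcings}

When compact sets suffice for Adam and $G_\delta$ sets suffice for Eve, the outcome can be selected in a Borel way.
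Then only the analytic sets have to be checked.

\begin{theorem}
\label{t:compact}
(Analytic determinacy) Let $I$ be a $\gs$-ideal on a compact metric space $X\notin I$ such that
\begin{enumerate}
\item $I$ is generated by $G_\delta$ sets;
\item every analytic $I$-positive set has a compact $I$-positive subset;
\item the compact $I$-positive sets form an analytic subset of the hyperspace of $X$.
\end{enumerate}
Then there is a Borel game for a $\gs$-ideal $J\supset I$ that has the same analytic members as $I$. In particular, $P_I$ has
an integer game attached in the sense of \cite{shz}.
\end{theorem}

\begin{proof}
Let $b\mapsto P_b$ now be a continuous map from $\gw^\gw$ onto the family of compact $I$-positive sets, and let $L=\gw^\gw$. Let
$c$ code a sequence of closed sets $F_{c,n}$, with every such sequence coded, and put $N_c=X\setminus\bigcup_nF_{c,n}$. Fix a
Borel function that selects a point from each nonempty compact set. Let $f(b,c)$ be the point selected from the first nonempty
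set $P_b\cap F_{c,n}$. The game $G$ of this scheme is Borel, and so all sets $\Out(\gs)$ are analytic.

If $\gs$ wins $G(A)$ for Adam, then $\Out(\gs)\notin I$ by Lemma~\ref{l:key}(2) and assumption (1). By assumption (2) and
Lemma~\ref{l:key}(1), Adam therefore has a winning strategy in $G(A)$ exactly when $A$ has a compact $I$-positive subset.
Let $J$ be the collection of sets $A$ for which Eve has a winning strategy. It is closed under subsets, it contains $I$, and it
contains no analytic $I$-positive set. It remains to show that $J$ is closed under countable unions.

Let $\tau_n$ win $G(A_n)$ for Eve, and put $Y_n=\Out(\tau_n)$. If $K$ is compact and $I$-positive, then $K\cap Y_n\notin I$.
Indeed, otherwise (1) and (2) would give a compact $I$-positive subset of $K$ that misses $Y_n$, contrary to
Lemma~\ref{l:key}(3). By (2), we can thus find compact $I$-positive sets $K\supset K_0\supset K_1\supset\dots$ with
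$K_n\subset Y_n$. Their intersection is nonempty, so $K$ meets $\bigcap_nY_n$.

Consequently the coanalytic set $Z=X\setminus\bigcap_nY_n$ has no compact $I$-positive subset. By determinacy, Eve has a winning
strategy in $G(Z)$. Since $\bigcup_nA_n\subset Z$, the union is in $J$.
\end{proof}

\begin{example}
Let $\phi$ be a nonzero outer regular subadditive Choquet capacity on $X$, and let $I=\{A:\phi(A)=0\}$. Outer regularity gives (1),
and it makes the families $\{K:\phi(K)\geq 1/n\}$ closed, which gives (3). Choquet's theorem gives (2). The stability of $\phi$,
which is assumed for the capacity game of \cite{z:book}, is not needed.
\end{example}

\begin{example}
Assume AD, and let $\phi$ be an outer regular Choquet capacity on $X$, not necessarily subadditive. Then every set $A$ has a
coanalytic superset with the same inner capacity. To see this, take a rational $r\leq\phi(X)$ above the inner capacity of $A$. Use the
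scheme above, with $P_b$ ranging over the compact sets of capacity at least $r$. Open sets of capacity less than $r$ have safe codes.
So a winning strategy for Adam would produce an analytic subset of $A$ of capacity at least $r$, contradicting Choquet's theorem.
Hence Eve has a winning strategy $\tau$, and $X\setminus\Out(\tau)$ contains no compact set of capacity at least $r$.
Intersect these sets over all $r$.

It follows that all sets are $\phi$-capacitable if and only if the coanalytic sets are. For particular classes of capacities,
capacitability under AD is in \cite{busch}.
\end{example}

\section{A minimal forcing}

We finish by showing that the intermediate extensions of a forcing do not decide whether it has a game. Identify $2^\gw$ with
$\cP(\gw)$, and identify a string $s\in 2^n$ with a subset of $n$.

\begin{definition}
An \emph{embedding} is a continuous map $e:\cP(\gw)\to\cP(\gw)$ such that $e(x)\subset e(y)$ holds exactly when $x\subset y$.
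The poset $\cq$ consists of the ranges of embeddings, ordered by inclusion. The collection $I$ consists of the subsets of those Borel
sets that contain no member of $\cq$.
\end{definition}

We let an embedding stand for its range. The conditions below $e$ are the compositions $e\circ g$ with embeddings $g$.
For $s\in2^n$ put $e_s(x)=e(s\cat x)$. The conditions $e_s$, for $s\in 2^n$, form a maximal antichain below $e$. Write
$e'\leq_ne$ if $\rng(e'_s)\subset\rng(e_s)$ for all $s\in2^n$.

A nonmeager Borel set contains the set of all extensions of some partial function with coinfinite domain, and that set is in
$\cq$. So if $\rng(e)$ is covered by countably many Borel sets, then by the Baire category theorem one of them contains a
condition. Thus $I$ is a $\gs$-ideal and $\cq$ is dense in $P_I$.

\begin{theorem}
\label{t:minimal}
The forcing $P_I$ is proper. Every model of ZFC between the ground model and a $P_I$-extension is equal to one of the two.
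If $\Gamma$ is adequate, then no game in $\Gamma$ is attached to $P_I$.
\end{theorem}

\begin{proof}
Properness is proved by fusion, as for Silver forcing.

\begin{claim}
\label{c:dense}
For every $e$, every $n$ and every open dense set $O\subset\cq$, there is $e'\leq_ne$ such that $e'_s\in O$ for all $s\in2^n$.
\end{claim}

Treat the strings $s$ one at a time. Choose an embedding $g$ with $e_s\circ g\in O$, and replace $e$ by the embedding
$t\cat x\mapsto e(t\cat g(x))$, where $t\in2^n$. This proves the claim.

Suppose that $e^{n+1}\leq_ne^n$ for all $n$, and that the sets $\rng(e^{n+1}_s)$, for $s\in2^n$, have diameter at most $2^{-n}$.
The requirement on the diameters can always be met by Claim~\ref{c:dense}. The maps $e^n$ then converge uniformly to a continuous
map $e^\infty$, and $e^\infty(x)\in\rng(e^{n+1}_{x\restriction n})$ for all $x$ and $n$. The limit preserves inclusion because
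inclusion is a closed relation. If $x\not\subset y$, then $x\restriction n\not\subset y\restriction n$ for some $n$, and hence
$e^\infty(x)\not\subset e^\infty(y)$. So $e^\infty$ is an embedding, and $e^\infty\leq_ne^{n+1}$ for all $n$. Applying
Claim~\ref{c:dense} at stage $n$ to the $n$-th open dense set of a countable elementary submodel, we obtain a master condition
for that model. Thus $\cq$ is proper.

For minimality, let $\dot z$ be a name for a set of ordinals that is forced by some condition $e^0$ not to be in the ground model.

\begin{claim}
\label{c:separate}
Let $e\leq e^0$, and let $s,t\in 2^n$ be distinct. There are $e'\leq_ne$ and an ordinal $\ga$ such that $e'_s$ and $e'_t$ decide the
statement $\ga\in\dot z$ in opposite ways.
\end{claim}

By symmetry we may assume that there is some $i\in t\setminus s$. For $j<2$ put $h_j(x)=\{2k+j:k\in x\}$. Choose $\ga$ such that
$e_s\circ h_0$ does not decide $\ga\in\dot z$. Choose $u_1\leq h_1$ such that $e_s\circ u_1$ decides it. Then choose $u_0\leq h_0$
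such that $e_s\circ u_0$ decides it in the other way.

The values of $u_0$ consist of even numbers and those of $u_1$ consist of odd numbers. Therefore $u(x)=u_0(x)\cup u_1(x)$ is an
embedding, and for $j<2$,
$$u_j(x)\subset u(y)\iff x\subset y.\eqno(*)$$
Choose an embedding $g$ such that $e_t\circ u\circ g$ decides $\ga\in\dot z$. Let $j$ be such that $e_s\circ u_j$ makes the
opposite decision. For $p\in2^n$ put
$$e'(p\cat x)=\begin{cases}e(p\cat u(g(x)))&\text{if }i\in p,\\ e(p\cat u_j(g(x)))&\text{if }i\notin p.\end{cases}$$
If $p\subset q$, it cannot happen that $i\in p$ and $i\notin q$. So $(*)$ shows that $e'$ is an embedding. It is as required, and
the claim is proved.

Build a fusion sequence below $e^0$, applying Claim~\ref{c:separate} at stage $n$ to each pair of distinct strings in $2^n$.
Suppose that $e^\infty$ is in the generic filter, and let $z$ be the value of $\dot z$. For each $n$, exactly one condition
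$e^\infty_s$ with $s\in2^n$ is in the filter. It is the only one among them whose decisions about $\dot z$ are all true of $z$.
So the generic real belongs to $V[z]$, and with it the generic filter. The same construction works below any extension of $e^0$.
Hence every new set of ordinals generates the whole extension.

Finally, suppose that $P_I$ is forcing equivalent to $P_J$, where $J$ has a game in $\Gamma$. Let $M$ be a countable elementary
submodel of a large structure that contains the isomorphism of the two complete algebras. Let $B$ and $B'$ be the Borel sets of
$M$-generic points for $P_I$ and $P_J$. An $M$-generic filter on the common algebra determines a point of $B$ and a point of $B'$,
and it can be recovered from either of them. This gives a Borel bijection $\varphi:B\to B'$.

In the forcing extension, the $P_I$-generic point lies in $B$ exactly when the $P_J$-generic point lies in $B'$, and in that case
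$\varphi$ sends the former to the latter. A Borel set is positive exactly when some condition forces the generic point into it.
So for Borel sets $Y\subset B$ we have $Y\in I$ if and only if $\varphi''Y\in J$. By properness $B\notin I$, so we can fix an
embedding $e$ with range in $B$.

For $r,x\subset\gw$ put
$$k(r,x)=\{3n:n\in r\}\cup\{3n+1:n\notin r\}\cup\{3n+2:n\in x\},$$
and let $K_r=\{e(k(r,x)):x\subset\gw\}\in\cq$. If $r\neq r'$, then no member of $K_r$ is a subset of a member of $K_{r'}$.
Apply Lemma~\ref{l:select} to $J$ and the sets $\varphi''K_r$, and pull the result back by $\varphi$. We obtain a Borel
$I$-positive set that is covered by the sets $K_r$ and meets each of them in at most one point. This set is an antichain under
inclusion. It therefore contains no member of $\cq$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bj} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

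\bibitem{busch} D. R. Busch, Capacitability and determinacy, \emph{Fund. Math.} 102 (1979), 195--202.

\bibitem{js} J. I. Ihoda (H. Judah) and S. Shelah, Souslin forcing, \emph{J. Symbolic Logic} 53 (1988), 1188--1207.

\bibitem{ikegami} D. Ikegami, $I$-regularity, determinacy, and $\infty$-Borel sets of reals, preprint, 2021.

\bibitem{jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{ksz} V. Kanovei, M. Sabok and J. Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{ms} J. Mycielski and S. \'Swierczkowski, On the Lebesgue measurability and the axiom of determinateness,
\emph{Fund. Math.} 54 (1964), 67--71.

\bibitem{rs} A. Ros{\l}anowski and S. Shelah, Sweet \& sour and other flavours of ccc forcing notions, arXiv:math/9909115.

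\bibitem{sabok} M. Sabok, Forcing, games and families of closed sets, arXiv:0910.2318.

\bibitem{schilhan} J. Schilhan, Universal domination and idealized forcing, arXiv:2608.18964.

\bibitem{shz} S. Shelah and J. Zapletal, Games with creatures, arXiv:math/0212042.

\bibitem{solovay} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable,
\emph{Ann. of Math.} 92 (1970), 1--56.

\bibitem{z:closed} J. Zapletal, Forcing with ideals generated by closed sets, \emph{Comment. Math. Univ. Carolin.} 43 (2002).

\bibitem{z:book} J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
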